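\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{example}[prop]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Output-sensitive multidimensional persistence]{The output-sensitive complexity of multidimensional persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cost of computing minimal free resolutions of the homology of a multifiltration indexed by $\N^r$, in terms of the combined size $N$ of input and output. For one critical multifiltrations and fixed $r$, it is at most the cost of multiplying two $N\times N$ matrices, up to logarithmic factors. When $r$ varies it is $N^{O(\log(2+r/\log N))}$, and this exponent is optimal under the Exponential Time Hypothesis. Every compact multifiltration can be treated with $N^{O(\log N)}$ operations. Minimal free resolutions of monomial ideals can be computed in output-polynomial time. For a single homology module no such bounds are to be expected: deciding whether $H_1$ vanishes is coNP-complete.
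\end{abstract}

\maketitle

\section{Introduction}
Fix a field $\kk$ and let $F\colon\N^r\to\text{Spaces}$ be a {\bf compact multifiltration}, that is, a family of subcomplexes $F(v)$ of a finite simplicial complex which grows with $v$. The homology $H_n(F)$ with coefficients in $\kk$ is a finitely generated $\N^r$-graded module over $S=\kk[x_1,\ldots,x_r]$, see~\cite{CZ}. Following a suggestion of Sturmfels, Chach\'olski, Scolamiero and Vaccarino~\cite{CSV} looked for an efficient way of passing from $F$ to a minimal free presentation of this module. They constructed a small complex of three free modules with homology $H_n(F)$. The step from there to a minimal presentation, a minimal resolution and the Betti numbers was left to general purpose software, and finding generators of the relevant kernel efficiently was posed as a problem even for $r=2$. Our aim is to determine the cost of this step for any number of parameters.

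The case $r=2$ is now well understood. Lesnick and Wright~\cite{LW} gave a cubic algorithm, which was refined in~\cite{KR}. Simplices with several entry grades are treated in~\cite{BDKRS}. Dey, Lavrenko and Mukherjee~\cite{DLM} reached matrix multiplication time and proved a matching lower bound for free chain complexes. For $r=3$ there is an algorithm of Dey and Varshney~\cite{DV}, and for general $r$ there are Gr\"obner basis methods~\cite{CSZ,BGL}. A minimal presentation of $H_0$ of a one critical multifiltration can be found in quadratic time~\cite{LMS}. In general, however, the worst-case cost is exponential when $r$ grows~\cite{SV}. Since the answer itself can be very large, one should ask for an algorithm that is fast whenever the answer is small. We know of no earlier bound of this kind for general $r$.

Let $s$ be the number of pairs consisting of a simplex and a minimal grade at which it is present. If each simplex has only one such grade, $F$ is called {\bf one critical}. Write $\beta(M)$ for the sum of the ranks in a minimal free resolution of $M$ and $\pd M$ for its length. Given $n$, set
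\[N:=r+s+\beta(H_0(F))+\cdots+\beta(H_n(F)).\]
This is the size of input and output for the problem of resolving the homology up to degree $n$. Let $\omega$ be an exponent of matrix multiplication (see~\ref{point cost}). Logarithms are taken to base $2$.

\begin{thm}\label{thm upper}
A minimal free resolution of $H_n(F)$, and in particular a minimal presentation, can be computed deterministically within each of the following numbers of operations.
\begin{enumerate}
\item $N^{O(\log(2+r/\log N))}$, if $F$ is one critical.
\item $O\big(pr\,(Cr\log N)^{p-1}N^{\omega}\big)$, if $F$ is one critical. Here $C$ is an absolute constant and $p=\max\{1,\pd H_0(F),\ldots,\pd H_n(F)\}\leq\min\{r,\log N\}$. For fixed $r$ this is $O(N^\omega\log^{r-1}N)$.
\item $N^{O(n+\log(2+r/\log N))}$, and also $N^{O(\log N)}$, for every compact $F$.
\end{enumerate}
\end{thm}

The point of (2) is that the exponent of $N$ does not depend on $r$. It is not a bound in terms of $s$ alone, as $N$ may be much larger than $s$. By (1) the cost remains polynomial for $r=O(\log N)$. Beyond this range the exponent in (1) grows, and it has to, already for the connected components of graphs. We use the Exponential Time Hypothesis (ETH), which is recalled in~\ref{point cost}.

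\begin{thm}\label{thm lower}
Assume ETH. There are constants $\varepsilon>0$ and $\varphi_0$ with the following property. Let $\varphi\colon\N\to\N$ be non-decreasing and computable in time polynomial in its argument, with $\varphi_0\leq\varphi(\ell)\leq \ell$ and $\varphi(2\ell)\leq2\varphi(\ell)$ for all large $\ell$. Take $n=0$ and write $\ell=\lceil\log N\rceil$. Then no algorithm finds the multigraded Betti numbers of $H_0(F)$ in time $O(N^{\varepsilon\varphi(\ell)})$ for all one critical multifiltrations of graphs with $r\leq 2^{\varphi(\ell)}\ell$.
\end{thm}

On the same inputs Theorem~\ref{thm upper} gives $N^{O(\varphi(\ell))}$. Over a finite field the two bounds therefore agree up to a constant factor in the exponent. The choice $\varphi(\ell)=\ell$ shows that, with no restriction on $r$, the complexity is $N^{\Theta(\log N)}$ under ETH.

The number $N$ includes the lower homology, and it includes entire resolutions. One would prefer to pay only for a presentation of the module one is interested in. Standard hypotheses rule this out.

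\begin{thm}\label{thm single}
Consider one critical multifiltrations of complexes of dimension at most $2$.
\begin{enumerate}
\item If $r$ is part of the input, deciding whether $H_1(F)=0$ is coNP-complete. Hence, unless $\mathrm P=\mathrm{NP}$, a minimal presentation of $H_1(F)$ cannot be found in time polynomial in $r+s+\beta(H_1(F))$.
\item Under ETH there is $\varepsilon>0$ such that, for every large fixed $r$, the vanishing of $H_1(F)$ cannot be decided in time $O(s^{\varepsilon r})$.
\item Unless $\mathrm P=\mathrm{NP}$, even for graphs the grades of the minimal generators of $H_1(F)$ cannot be listed in time polynomial in $r$, $s$ and the number of these generators.
\end{enumerate}
\end{thm}

The modules spanned by multifiltrations of sets are the direct sums of monomial ideals~\cite{CSV}. They escape both obstructions.

\begin{thm}\label{thm ideals}
Let $I\subset S$ be a monomial ideal given by $m$ generators. Its minimal free resolution can be computed up to homological degree $i$ with a number of operations polynomial in $r+m+\beta_0(I)+\cdots+\beta_i(I)$. The polynomial does not depend on $i$ or $r$.
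\end{thm}

These results can be compared with those on hypergraph dualization, which is the computation of the Alexander dual of a squarefree monomial ideal. Fredman and Khachiyan~\cite{FK} solved that problem in quasi-polynomial time. Under ETH its exponent is now known to be of order $\sqrt{\log N/\log\log N}$, see~\cite{KKW,Dual}. Thus, under ETH, dualization is strictly harder than resolving monomial ideals and strictly easier than resolving persistence modules.

We begin with multifiltrations of sets in Section~\ref{sec sets}, where Theorem~\ref{thm ideals} is proved. Section~\ref{sec vect} contains the main construction, an algorithm for kernels. It forgets one parameter and then recovers it by descending from its largest value. The descent calls only for kernels of maps whose images have smaller projective dimension, and the projective dimension of a multigraded module is at most logarithmic in the size of its resolution. In Section~\ref{sec spaces} we apply this to homology and prove Theorem~\ref{thm upper}. Theorems~\ref{thm lower} and~\ref{thm single} come from one family of multifiltrations, described in Section~\ref{sec lower}.

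\section{Notation}
\begin{point}\label{point modules}
The set $\N^r$ is ordered coordinatewise, and the maximum of a finite set of grades is taken in each coordinate, with $\max\emptyset=0$. A {\bf module} is a finitely generated $\N^r$-graded $S$-module. We view it as a functor $v\mapsto M(v)$ to vector spaces. For $r=0$ a module is just a vector space. A subset $U\subset\N^r$ is {\bf saturated} if it is closed under passing to larger grades. Its finite set of minimal elements is denoted by $\gen(U)$, and the monomial ideal spanned by the $x^v$ with $v$ in $U$ by $\kk U$.
\end{point}

\begin{point}\label{point betti}
The {\bf multigraded Betti number} $\beta_{i,v}(M)=\dim\Tor_i^S(M,\kk)(v)$ counts the generators of grade $v$ in the $i$-th term of a minimal free resolution. Summing over $v$ gives $\beta_i(M)$, and summing also over $i$ gives $\beta(M)$. We set $\pd 0=0$. We use the following facts. Apart from the second half of (2) they are standard, see~\cite{MS}.
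\begin{enumerate}
\item If $0\to M'\to M\to M''\to0$ is exact, then each of $\beta(M')$, $\beta(M)$, $\beta(M'')$ is at most the sum of the other two, and $\pd M'\leq\max\{\pd M,\pd M''-1\}$.
\item We have $\pd M\leq r$. By a theorem of Brun and R\"omer~\cite{BR}, a non-zero module satisfies $\beta_i(M)\geq\binom{\pd M}{i}$ for all $i$. Hence $\pd M\leq\log\beta(M)$.
\item The polynomial $\mathcal K(M)=\sum_{i,v}(-1)^i\beta_{i,v}(M)x^v$ is the Hilbert series of $M$ multiplied by $\prod_j(1-x_j)$. It is additive on exact sequences.
\item The Taylor resolution shows that $\beta(\kk U)\leq 2^{|\gen(U)|}$ and that $\mathcal K(\kk U)$ is the sum of $(-1)^{|E|-1}x^{\max E}$ over the non-empty subsets $E$ of $\gen(U)$.
\end{enumerate}
\end{point}

\begin{point}\label{point matrices}
A {\bf graded matrix} over $\N^r$ is a $d\times m$ matrix $A$ with entries in $\kk$, together with a grade $g_j$ in $\N^r$ for each column. It defines three modules:
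\begin{gather*}
P_A(v):=\text{span}\{e_j\ |\ g_j\leq v\}\subset\kk^m,\\
(\im A)(v):=A\,P_A(v)\subset\kk^d,\qquad(\ker A)(v):=\{y\in P_A(v)\ |\ Ay=0\}.
\end{gather*}
Their structure maps are inclusions, so they are multifiltrations of vector spaces. The module $P_A$ is free, and~\ref{point betti}.(1) gives
\begin{equation}\label{eq kernel}
\beta(\ker A)\leq m+\beta(\im A),\qquad\pd\ker A\leq\max\{0,\pd\im A-1\}.
\end{equation}
We call $A$ {\bf minimal} if $m=\beta_0(\im A)$. By Nakayama's lemma this means that no column can be deleted without changing the image. For a set $B$ of columns, $A_B$ is the corresponding graded submatrix. The columns of a product $TA$ carry the grades of the columns of $A$, so that $\im(TA)=T(\im A)$. The {\bf size} of $A$ is
\[|A|:=d+m+\beta(\im A).\]
Our algorithms do not need to know this number.
\end{point}

\begin{point}\label{point input}
Let $F$ be a compact multifiltration whose union $X$ is not empty. For a simplex $\sigma$ of $X$ set $\gen(\sigma):=\gen\{v\ |\ \sigma\in F(v)\}$. As an input, $F$ is the list of all simplices with these sets. Thus $s=\sum_\sigma|\gen(\sigma)|$.
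\end{point}

\begin{point}\label{point cost}
An {\bf operation} is an arithmetic operation or a zero test in $\kk$, a comparison of coordinates of two grades, or a step of bookkeeping. Over a finite field the number of operations is the running time, up to the cost of handling indices and coordinates. In cost estimates, $r\geq1$ is the number of parameters of the original input. We fix $2<\omega\leq3$ such that $D\times D$ matrices can be multiplied with $O(D^\omega)$ operations. Within the same bound one can invert a matrix, solve a linear system with $D$ right hand sides, and find the first maximal independent set of columns or rows~\cite{JPS}.

The lower bounds concern ordinary running time and hold for every fixed field. ETH~\cite{IP} states that, for some $\delta>0$, satisfiability of 3-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$.
\end{point}

\section{Multifiltrations of sets}\label{sec sets}
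The span of a compact multifiltration of sets has one summand $\kk U$ for each element of its colimit. Such a summand is the image of the graded matrix $(1\ \cdots\ 1)$ whose column grades are $\gen(U)$. It is no harder to treat graded matrices of any small rank. We start with the removal of redundant columns.

Order the columns of a graded matrix lexicographically by grade, breaking ties arbitrarily. Call the $j$-th column {\bf essential} if it is not a linear combination of earlier columns of grade $\leq g_j$.

\begin{lemma}\label{lem prune}
Let $B$ be the set of essential columns of $A$. Then $A_B$ is minimal, and $A=A_BT$ for a matrix $T$ with $T_{ij}=0$ unless $g_i\leq g_j$. In particular $\im A_B=\im A$. The module $\ker A$ is the direct sum of $\ker A_B$ and the free module with basis
\[e_j-\sum_{i\in B}T_{ij}e_i\quad\text{in grade }g_j,\qquad j\notin B.\]
If $d,m\leq D$, then $B$ and $T$ can be found with $O(rD^4)$ operations.
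\end{lemma}
\begin{proof}
The existence of $T$ follows by induction along the order. Suppose that a column $j$ in $B$ is a combination of other columns in $B$ of grade $\leq g_j$. The last column occurring in this dependency has grade $g_j$ and is not essential, a contradiction. Hence $A_B$ is minimal.

Let $y$ be in $(\ker A)(v)$. There is a unique combination of the displayed vectors which agrees with $y$ outside $B$. It uses only vectors of grade $\leq v$, and subtracting it from $y$ leaves an element of $(\ker A_B)(v)$. This gives the direct sum. To find $B$ and $T$ it suffices to solve two linear systems for each column.
\end{proof}

The next lemma tells us where to look for syzygies. For monomial ideals, statements of this kind are known from work on the subadditivity of shifts~\cite{HS,ABHMW}. What matters here is its algorithmic consequence.

\begin{lemma}\label{lem join}
Let $A$ be a graded matrix of rank $\rho$ and $P_\bullet$ a minimal free resolution of $V=\im A$. If $v$ is the grade of a generator of $P_i$ and $i\geq1$, then $v$ is the maximum of the grade of a generator of $P_{i-1}$ and at most $\rho$ column grades of $A$.
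\end{lemma}
\begin{proof}
Let $e$ be the given generator. Choose at most $\rho$ columns of grade $\leq v$ which span $V(v)$, and let $c$ be the maximum of their grades. Then $V(w)=V(v)$ whenever $c\leq w\leq v$. If $c=v$, take any generator of $P_{i-1}$ that occurs in the boundary of $e$.

Otherwise the set $\Delta=\{j\ |\ c_j<v_j\}$ is not empty. Let $Q_\bullet$ be the component of grade $v$ in $P_\bullet\otimes_S S/(x_j\ |\ j\in\Delta)$. It has a basis given by the generators whose grade $b$ satisfies $\max\{b,c\}=v$. Its homology is the component of grade $v$ of the Koszul homology of $V$ with respect to the variables in $\Delta$. This component of the Koszul complex involves only the spaces $V(w)$ with $c\leq w\leq v$. It is therefore the tensor product of $V(v)$ and the augmented chain complex of the simplex on $\Delta$. It follows that $Q_\bullet$ is exact.

The element $e$ belongs to the basis of $Q_i$. By minimality it does not occur in the boundary of any generator of grade $\leq v$, so it is not a boundary in $Q_\bullet$. It is then not a cycle either, and hence $Q_{i-1}\neq0$.
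\end{proof}

\begin{prop}\label{prop rank}
Let $A$ be a graded $d\times m$ matrix of rank $\rho$. A minimal free resolution of $\im A$ can be computed up to degree $i$ with a number of operations polynomial in $r$, $d$, $m$, $(m+1)^\rho$ and $\sum_{j\leq i}\beta_j(\im A)$.
\end{prop}
\begin{proof}
Use~\ref{lem prune} to get a minimal matrix $d_0$ with image $\im A$. Assume that $d_0,\ldots,d_{j-1}$ have been found. By~\ref{lem join} the grades of the minimal generators of $\ker d_{j-1}$ belong to an explicit list of at most $\beta_{j-1}(\im A)(m+1)^\rho$ grades. For each $v$ in this list compute a basis of $(\ker d_{j-1})(v)$ and give its vectors the grade $v$. Together they form a graded matrix with image $\ker d_{j-1}$. Let $d_j$ consist of its essential columns. We stop when $j=i$ or when $d_j$ has no columns.
\end{proof}

Theorem~\ref{thm ideals} is the case $d=\rho=1$. Closed formulas for minimal resolutions of monomial ideals are given in~\cite{EMO}. They involve Koszul simplicial complexes on up to $r$ vertices, which the procedure above never builds.

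\section{Multifiltrations of vector spaces}\label{sec vect}
Boundary matrices have large rank, so Proposition~\ref{prop rank} is of little use for them. In this section we construct a procedure $\Ker$ which, given any graded matrix $A$, returns a minimal graded matrix with image $\ker A$. Recursion on slices is a familiar tool for monomial ideals, see for example~\cite{Roune}. We arrange it so that every module that is met has a resolution cut out of the resolution of $\im A$ or of $\ker A$. We first record two tasks that reduce to matrix multiplication.

\begin{lemma}\label{lem fast}
For matrices with at most $D$ rows and columns, each of the following can be done with $O(rD^\omega)$ operations.
\begin{enumerate}
\item Decide whether $\im A$ is free and, if it is, find a minimal graded matrix with image $\ker A$.
\item Given $A$ and $W$ with $\im W=\ker A$, find a set of columns $B$ such that $A_B$ is minimal and $\im A_B=\im A$.
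\end{enumerate}
\end{lemma}
\begin{proof}
(1) Order the columns as in~\ref{lem prune}. Let $B'$ be the first maximal independent set of columns and solve $A=A_{B'}T$. Test whether $T_{ij}\neq0$ implies $g_i\leq g_j$. If so, then $\im A=\im A_{B'}$ is free. Conversely assume that $\im A$ is free. The essential columns generate it minimally, so they are linearly independent. They include $B'$, and hence they are exactly $B'$. As $T$ is unique, it passes the test by~\ref{lem prune}. The same lemma gives a basis of $\ker A$, since $\ker A_{B'}=0$.

(2) Let $W^0$ be obtained from $W$ by keeping the entry $(j,l)$ if $g_j$ equals the grade of the $l$-th column of $W$, and replacing it by zero otherwise. Tensoring the presentation $P_W\to P_A\to\im A$ with $\kk$ identifies $\im A\otimes_S\kk$ with the cokernel of $W^0$. Let $B$ be the complement of a maximal independent set of rows of $W^0$. The $e_j$ with $j$ in $B$ give a basis of this cokernel, and Nakayama's lemma applies.
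\end{proof}

For a module $M$ and $t$ in $\N$, fixing the last coordinate gives a module $M(-,t)$ over $\kk[x_1,\ldots,x_{r-1}]$. We set $M(-,-1)=0$.

\begin{lemma}\label{lem slice}
Let $M$ be a module with injective structure maps and let $-1\leq t<t'$. Then the quotient $Q=M(-,t')/M(-,t)$ satisfies
\[\pd Q\leq\pd M,\qquad\beta(Q)\leq\sum_i\ \sum_{t<v_r\leq t'}\beta_{i,v}(M).\]
\end{lemma}
\begin{proof}
Let $P_\bullet$ be a minimal free resolution of $M$. The complex $P_\bullet(-,t)$ resolves $M(-,t)$, and it is free on the generators whose last coordinate is at most $t$. The quotient $P_\bullet(-,t')/P_\bullet(-,t)$ is thus free on the generators with $t<v_r\leq t'$. Since $M(-,t)\to M(-,t')$ is injective, the long exact homology sequence shows that this quotient resolves $Q$.
\end{proof}

\begin{point}\label{point frames}
Let $A$ have $m\geq1$ columns, let $r\geq1$, and write $K=\ker A$. Let $t_1<\cdots<t_\ell$ be the distinct last coordinates of the column grades, and set $t_0=-1$ and $K_a:=K(-,t_a)$. Then $0=K_0\subset K_1\subset\cdots\subset K_\ell$, and $K(-,t)$ can change only at the values $t_a$.

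For $1\leq a\leq b\leq\ell$, let $\pi_{[a,b]}$ be the projection of $\kk^m$ onto those coordinates $j$ for which the last coordinate of $g_j$ is one of $t_a,\ldots,t_b$. An element of $K_b$ is annihilated by $\pi_{[a,b]}$ exactly when it belongs to $K_{a-1}$. Consequently
\[\pi_{[a,b]}K_b\cong K_b/K_{a-1}.\]
A graded matrix $Z$ over $\N^{r-1}$ with $m$ rows is called a {\bf frame} for $[a,b]$ if
\[\im Z+K_{a-1}=K_b.\]
In that case $\im(\pi_{[a,b]}Z)\cong K_b/K_{a-1}$. A set of columns of $Z$ is again a frame if and only if its projection has the same image as $\pi_{[a,b]}Z$. The frame is {\bf minimal} if $\pi_{[a,b]}Z$ is a minimal graded matrix.
\end{point}

\begin{lemma}\label{lem frames}
Let $Z$ be a frame for $[a,b]$ and $a<c\leq b$. Then $Z$ is a frame for $[c,b]$. If $\im W=\ker(\pi_{[c,b]}Z)$, then $ZW$ is a frame for $[a,c-1]$.
\end{lemma}
\begin{proof}
The first claim holds because $K_{a-1}\subset K_{c-1}\subset K_b$. The image of $ZW$ consists of the elements of $\im Z$ annihilated by $\pi_{[c,b]}$, so it equals $\im Z\cap K_{c-1}$. By the modular law,
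\[(\im Z\cap K_{c-1})+K_{a-1}=(\im Z+K_{a-1})\cap K_{c-1}=K_{c-1}.\qedhere\]
\end{proof}

\begin{point}\label{point procedure}
Here is the procedure $\Ker(A)$. It has two variants, {\bf halving} and {\bf peeling}. The chosen variant is used in all recursive calls.
\begin{enumerate}
\item If $\im A$ is free, return the matrix given by~\ref{lem fast}.(1). This always happens when there are no parameters.
\item Let $A'$ be $A$ with the last coordinate of every grade deleted. Since $\ker A'=K_\ell$, the matrix $\Ker(A')$ is a minimal frame for $[1,\ell]$.
\item As long as we hold a minimal frame $Z$ for an interval $[a,b]$ with $a<b$, replace it by minimal frames $Z^+$ for $[c,b]$ and $Z^-$ for $[a,c-1]$, obtained as follows.
\begin{itemize}
\item {\bf Halving.} Take $c=\lceil(a+b)/2\rceil$ and compute
\[W=\Ker(\pi_{[c,b]}Z),\qquad W'=\Ker(\pi_{[a,c-1]}ZW).\]
Apply~\ref{lem fast}.(2) with $W$ to select $Z^+$ among the columns of $Z$, and with $W'$ to select $Z^-$ among the columns of $ZW$.
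\item {\bf Peeling.} Take $c=b$. Let $Z^+$ consist of the columns of $Z$ which are essential in $\pi_{[b,b]}Z$. Compute $\Ker(\pi_{[b,b]}Z^+)$ and extend it, by~\ref{lem prune}, to a minimal matrix $W$ with image $\ker(\pi_{[b,b]}Z)$. Let $Z^-$ consist of the columns of $ZW$ which are essential in $\pi_{[a,b-1]}ZW$.
\end{itemize}
\item We now hold a minimal frame for each $[a,a]$. Append $t_a$ to the grades of its columns. Return the columns of all these frames.
\end{enumerate}
\end{point}

\begin{prop}\label{prop kernel}
Both variants return a minimal graded matrix with image $\ker A$. If $\pd\im A\leq q$, they use
\[O\Big(r\,|A|^{e}\sum_{h=0}^{q}\binom rh\lambda^h\Big)\]
operations. For peeling, $e=5$ and $\lambda=1025$. For halving, $e=\omega$ and $\lambda=281L$, where $L=\lceil\log(m+2)\rceil$.
\end{prop}
\begin{proof}
{\em Correctness.} Every recursive call has one parameter fewer, so we may assume by induction that it is answered correctly. By~\ref{lem frames}, step (3) produces minimal frames. The module $K/x_rK$ is the direct sum of the $K_a/K_{a-1}$, placed at the last coordinates $t_a$. The returned columns lie in $K$ and their classes generate this sum minimally. By Nakayama's lemma they generate $K$ minimally.

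The same induction shows that the $i$-th coordinate of any returned grade is the $i$-th coordinate of a column grade of $A$. Hence in every call made during the recursion, $\ell$ is at most the number of columns of the original matrix. We can therefore use one value of $L$ throughout.

{\em The recursive calls.} Consider a call on a matrix, again denoted by $A$, with $\pd\im A\leq q$, and write $D=|A|$. Assume that it does not stop at step (1). Then $q\geq1$, and~\eqref{eq kernel} gives $\pd K\leq q-1$ and $\beta(K)\leq D$. We have $\im A'=(\im A)(-,t_\ell)$. By~\ref{lem slice}, the call in step (2) thus has size at most $D$ and an image of projective dimension at most $q$. The image in any call of step (3) is of the form $K_{b'}/K_{a'-1}$. By~\ref{lem slice} it has projective dimension at most $q-1$.

To bound the sizes in step (3), define
\[\mu[a,b]:=\#\{j\ |\ t_{a-1}<(g_j)_r\leq t_b\}+\sum_i\ \sum_{t_{a-1}<v_r\leq t_b}\beta_{i,v}(K),\]
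where the subscript $r$ refers to the last coordinate in the current call. This weight is additive over disjoint intervals and $\mu[1,\ell]\leq2D$. By~\ref{lem slice}, the number of rows of $\pi_{[a,b]}$ plus $\beta(K_b/K_{a-1})$ is at most $\mu[a,b]$. When an interval of weight $\mu$ is split, its minimal frame $Z$ therefore has at most $\mu$ columns. By~\eqref{eq kernel}, $W$ has at most $2\mu$ columns.

In the halving variant, the two calls have sizes at most $2\mu$ and $3\mu$, and $W'$ has at most $3\mu$ columns. The product $ZW$, computed in blocks of $\mu$ rows, costs $O(D\mu^{\omega-1})$. The two selections cost $O(r\mu^\omega+D\mu)$. The intervals that are split form at most $L$ levels, each consisting of disjoint intervals. So the work outside the recursive calls is $O(rLD^\omega)$. The $\omega$-th powers of the sizes of the calls in step (3) add up to at most
\[L(2^\omega+3^\omega)(2D)^\omega\leq280LD^\omega.\]

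In the peeling variant there are fewer than $D$ splittings, and each takes $O(rD^4)$ operations outside its recursive call. The call on $\pi_{[b,b]}Z^+$ has size at most $2\mu[b,b]$, because this matrix is minimal. The fifth powers of these sizes add up to at most $(4D)^5=1024D^5$.

{\em The recurrence.} Put $\Lambda=L$ for halving and $\Lambda=1$ for peeling. There is a constant $C_0$ such that step (1) costs at most $C_0rD^e$ and all the work outside recursive calls at most $C_0r\Lambda D^e$. The $e$-th powers of the sizes of the calls in step (3) add up to at most $(\lambda-\Lambda)D^e$. Let $f(k,q)=\sum_{h\leq q}\binom kh\lambda^h$. We claim that a call with $k$ parameters costs at most $C_0rf(k,q)D^e$. This is clear if it stops at step (1). Otherwise $k,q\geq1$, and by induction on $k$ its cost divided by $C_0rD^e$ is at most
\begin{align*}
\Lambda+f(k-1,q)+(\lambda-\Lambda)f(k-1,q-1)&\leq f(k-1,q)+\lambda f(k-1,q-1)\\
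&=f(k,q).\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $A=(1\ 1\ 1)$ have grades $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, so that $\im A$ is the ideal $(x_1,x_2,x_3)$. Here $t_1=0$ and $t_2=1$. The image of $A'$ is free on the third column. Step (2) gives the frame $Z$ with columns $e_1-e_3$ and $e_2-e_3$, of grades $(1,0)$ and $(0,1)$. The matrix $\pi_{[2,2]}Z=(-1\ \ {-1})$ is minimal and its image is the ideal $(x_1,x_2)$. The projective dimension has dropped from $2$ to $1$. The recursive call returns, up to sign, the column $W=(1,-1)^T$ of grade $(1,1)$, and $ZW=e_1-e_2$. Step (4) yields the three Koszul relations, in grades $(1,0,1)$, $(0,1,1)$ and $(1,1,0)$.
\end{example}

\section{Multifiltrations of spaces}\label{sec spaces}
It is convenient to allow a more general input. A {\bf multifiltered chain complex} consists of a chain complex of finite dimensional coordinate spaces in degrees $j\geq0$, with differentials $\partial_j$, and graded matrices $G_j$ whose images $C_j:=\im G_j$ form a subcomplex. A compact multifiltration $F$ gives an example. We take the simplicial chains of $X$ and let $G_j$ have a column $e_\sigma$ of grade $g$ for each $j$-simplex $\sigma$ and each $g$ in $\gen(\sigma)$. These are the generators used in~\cite{CSV}. Denote the cycles, boundaries and homology of $C_\bullet$ by $Z_j$, $B_j$ and $H_j$. To resolve $H_n$ we take the following steps.
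\begin{enumerate}
\item Compute $Y=G_n\,\Ker(\partial_nG_n)$.
\item Apply $\Ker$ to the concatenation $(Y\ |\ \partial_{n+1}G_{n+1})$. Let $R$ consist of the rows of the result which correspond to the columns of $Y$. Give these rows the grades of those columns.
\item Let $R^0$ be obtained from $R$ by keeping only the entries whose row and column have the same grade. Choose an invertible submatrix of $R^0$ of maximal size, and write $R$ in blocks so that $R_{11}$ occupies its position. Set $R'=R_{22}-R_{21}R_{11}^{-1}R_{12}$.
\item Use $\Ker(R')$ and~\ref{lem fast}.(2) to select a minimal submatrix $d_1$ of $R'$ with the same image. As long as $d_i$ has a column, set $d_{i+1}=\Ker(d_i)$.
\end{enumerate}

\begin{prop}\label{prop homology}
The matrices $d_1,d_2,\ldots$ form a minimal free resolution of $H_n$. Let $D\geq2$ bound the dimensions of the matrices $G_j$ for $j\leq n+1$, as well as $\sum_{j\leq n}(\beta(C_j)+\beta(H_j))$. Let $p\geq1$ be such that $\pd C_j\leq p-1$ and $\pd H_j\leq p$ for $j\leq n$. Then the procedure uses $O(rD^\omega)$ operations and at most $p+3$ calls of $\Ker$. Each call has size $O(D)$ and an image of projective dimension at most $p-1$.
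\end{prop}
\begin{proof}
An element of $P_{G_n}$ is mapped to a cycle if and only if it belongs to $\ker(\partial_nG_n)$. Hence $\im Y=Z_n$. Since $\im(\partial_{n+1}G_{n+1})=B_n$, the image of $R$ is the preimage of $B_n$ under $P_Y\to Z_n$. Thus $R$ presents $H_n$.

Passing from $R$ to $R^0$ is the functor $-\otimes_S\kk$. By Nakayama's lemma $R_{11}$ is an isomorphism of free modules, so $R'$ also presents $H_n$. Moreover $R'\otimes_S\kk$ is the Schur complement of an invertible submatrix of $R^0$ of maximal size, and hence it is zero. The rows of $R'$ therefore correspond to minimal generators of $H_n$. As each $d_i$ is minimal, step (4) gives a minimal resolution. It calls $\Ker$ at most $p+1$ times.

The images occurring in the calls are $B_{n-1}$, $Z_n$ and the syzygy modules of $H_n$. The syzygy modules have $\beta\leq D$ and $\pd\leq p-1$. Consider the exact sequences
\[0\to Z_j\to C_j\to B_{j-1}\to0,\qquad0\to B_j\to Z_j\to H_j\to0,\]
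where $B_{-1}=0$. Induction and~\ref{point betti}.(1) show that, for $j\leq n$, both $Z_j$ and $B_j$ have $\pd\leq p-1$ and $\beta\leq\sum_{i\leq j}(\beta(C_i)+\beta(H_i))\leq D$. By~\eqref{eq kernel}, $Y$ has at most $2D$ columns and $R$ at most $4D$. All the sizes are thus $O(D)$. The work outside the calls consists of a bounded number of the tasks in~\ref{point cost} and~\ref{lem fast}, and of $O(D^2)$ comparisons of grades.
\end{proof}

For fixed $r$ we may always take $p=r$, since the $C_j$ are submodules of free modules. Halving then resolves $H_n$ with $O(D^\omega\log^{r-1}D)$ operations, for any multifiltered chain complex. The exponent cannot be below that of matrix multiplication, by the reduction given for $r=2$ in~\cite{DLM}.

If $F$ is not one critical, its chain modules may have much larger resolutions than its homology. We then replace them by a free complex, a form of the Mayer--Vietoris blowup~\cite{ZC}.

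\begin{lemma}\label{lem model}
For a compact multifiltration $F$ there is a complex of free modules with homology $H_*(F)$ which has at most $s^{n+3}$ generators in degrees $\leq n+1$. This part of it can be written down with $r\,s^{O(n+1)}$ operations.
\end{lemma}
\begin{proof}
Let $E$ be the union of all the sets $\gen(\sigma)$, and let $E_\sigma=\{g\in E\ |\ \sigma\in F(g)\}$. If $\tau\subset\sigma$, then $E_\sigma\subset E_\tau$. In the tensor product of the chain complexes of $X$ and of the full simplex on $E$, the elements $\sigma\otimes U$ with $\emptyset\neq U\subset E_\sigma$ therefore span a subcomplex. Giving $\sigma\otimes U$ the grade $\max U$ turns it into a complex $T_\bullet$ of free modules. In degrees $\leq n+1$ we have $|U|\leq n+2$, which gives the bounds.

Send $\sigma\otimes U$ to $\sigma$ if $|U|=1$, and to zero otherwise. This defines a map of complexes of modules $T_\bullet\to C_\bullet$. Fix $v$ and filter both sides by the dimension of $\sigma$. In the associated graded complex of $T_\bullet(v)$, the summand belonging to $\sigma$ is a shift of the chain complex of the simplex on $\{g\in E_\sigma\ |\ g\leq v\}$. This set is non-empty exactly when $\sigma$ is in $F(v)$, and then our map is the augmentation. Hence the map is a quasi-isomorphism.
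\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm upper}]
Let $p=\max\{1,\pd H_0(F),\ldots,\pd H_n(F)\}$. By~\ref{point betti}.(2), we have $p\leq\min\{r,\log N\}$. If $F$ is one critical, the $C_j$ are free and Proposition~\ref{prop homology} applies with $D=N$. Since $\sum_{h\leq p-1}\binom rh\lambda^h\leq(1+r\lambda)^{p-1}$, the halving variant of~\ref{prop kernel} gives (2).

For (1) we use peeling, where $\lambda$ is a constant. Put $k=\log N$ and $\theta=\min\{1,k/r\}$. Then
\[\sum_{h\leq k}\binom rh\lambda^h\leq(\lambda/\theta)^{k}(1+\theta)^r\leq(\lambda/\theta)^k\exp(k)=N^{O(\log(2+r/\log N))}.\]
All the other factors in the cost are polynomial in $N$.

For (3) apply~\ref{prop homology} to the complex of~\ref{lem model}. We can keep the same $p$ and take $D=s^{n+3}+N$. Peeling gives the first bound. If $n>\dim X$, the answer is zero. Otherwise $X$ has at least $2^n$ simplices, so $n\leq\log N$. Since also $r\leq N$, the second bound follows.
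\end{proof}

\section{Lower bounds}\label{sec lower}
We first realize an intersection of monomial ideals by a multifiltration. Let $c\geq3$, let $J_u\subset\N^r$ be saturated sets indexed by $u$ in $\Z/c$, and let $I$ be a saturated subset of $J:=\bigcap_uJ_u$. For every $h$ in $\gen(I)$ and every $u$, choose $g(u,h)\leq h$ in $\gen(J_u)$. Define a simplicial complex as follows.
\begin{itemize}
\item It has vertices $a_u$ of grade $0$, vertices $b_{u,g}$ of grade $g$ for $g$ in $\gen(J_u)$, and vertices $y_h$ of grade $h$ for $h$ in $\gen(I)$.
\item Its simplices are the faces of the sets $\{a,b_{u,g},b_{u,g'}\}$ and $\{a,b_{u,g(u,h)},y_h\}$, where $a$ is $a_u$ or $a_{u+1}$, and $g=g'$ is allowed.
\end{itemize}
Let $F(v)$ be the full subcomplex on the vertices of grade $\leq v$. We call $F$ the {\bf necklace} of these sets. It is one critical. If $I$ and all the $J_u$ have at most $\gamma\geq1$ generators, then $c\leq s=O(c\gamma^2)$.

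\begin{prop}\label{prop necklace}
The space $H_1(F(v))$ is one dimensional if $v$ is in $J\setminus I$, and zero otherwise. There is an exact sequence
\[0\to\kk J\to\bigoplus_u\kk J_u\to S^c\to H_0(F)\to0.\]
\end{prop}
\begin{proof}
Call the part of $F(v)$ spanned by $a_u$, $a_{u+1}$ and the $b_{u,g}$ its $u$-th bead. If $v$ is not in $J_u$, the bead consists of two points. Otherwise it is the suspension of a non-empty complete graph, so it is connected and has no first homology. The beads are glued in a cycle along the vertices $a_u$. By the Mayer--Vietoris sequence, $H_1$ of their union vanishes unless $v$ is in $J$. In that case it is one dimensional, generated by any loop that passes once through each bead. Every $h\leq v$ in $\gen(I)$ attaches a cone to such a loop. This kills $H_1$ and does not change the components. The first claim follows.

Every component contains some $a_u$, and $H_0(F(v))$ is the quotient of $\kk^c$ by the vectors $a_{u+1}-a_u$ for which $v$ is in $J_u$. These vectors are independent unless all $c$ of them are present. Then the only relation, up to a scalar, is that their sum is zero. This is the exact sequence.
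\end{proof}

\begin{point}\label{point encoding}
Next we encode a formula by saturated sets. Comparing $I$ with $J$ is a comparison of monotone formulas, a type of problem whose hardness was studied in~\cite{GK}. Grouping variables into blocks is a standard device for lower bounds under ETH; compare the subexponential reduction for dualization in~\cite{KKW}. The additional property we need is that entire resolutions are small when the formula is unsatisfiable.

Take a 3-CNF formula in $\nu$ variables. It has $O(\nu^3)$ distinct clauses. Index them by $\Z/c$ with $c\geq3$, allowing repetitions. Divide the variables into $t$ blocks, some of which may be empty. Let $\Sigma_i$ be the set of truth assignments to the $i$-th block and $q=\max_i|\Sigma_i|$. Let $A_{u,i}\subset\Sigma_i$ consist of the assignments that make no literal of the clause $u$ true. Then $(\alpha_1,\ldots,\alpha_t)$ falsifies $u$ exactly when $\alpha_i$ is in $A_{u,i}$ for all $i$. We define in two ways what it means for a grade $v$ to {\bf admit} an element $\alpha$ of $\Sigma_i$.
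\begin{itemize}
\item In the {\bf wide} encoding there is a coordinate for each pair $(i,\alpha)$, so $r\leq tq$. The grade $v$ admits $\alpha$ if $v_{i,\alpha}=0$.
\item In the {\bf narrow} encoding there are two coordinates for each block, so $r=2t$. We identify $\Sigma_i$ with a subset of $\{0,\ldots,q-1\}$. The grade $v$ admits $\alpha$ if $v_{i,1}\leq\alpha$ and $v_{i,2}\leq q-1-\alpha$.
\end{itemize}
In both cases, for every $(\alpha_1,\ldots,\alpha_t)$ there is a grade which admits these elements and no others. For $A\subset\Sigma_i$, let $U_i(A)$ be the saturated set of grades that admit no element of $A$. In the wide encoding it has one generator, the indicator vector of $\{i\}\times A$. In the narrow encoding its generators form an antichain in $\{0,\ldots,q\}^2$, so there are at most $q+1$ of them. Set
\[I:=\bigcup_{i=1}^tU_i(\Sigma_i),\qquad J_u:=\bigcup_{i=1}^tU_i(A_{u,i}).\]
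Clearly $I\subset J$. The necklace of these sets can be built in time polynomial in $\nu$, $c$, $t$ and $q$.
\end{point}

\begin{lemma}\label{lem sat}
The formula is unsatisfiable if and only if $I=J$. If this holds and the encoding is wide, then $\beta(H_0(F))\leq c+(c+1)2^t$.
\end{lemma}
\begin{proof}
A grade outside $I$ admits some $\alpha_i$ in every $\Sigma_i$. If the formula is unsatisfiable, this assignment falsifies a clause $u$, and so the grade lies outside $J_u$. Conversely, a grade that admits exactly the components of a satisfying assignment belongs to $J\setminus I$.

In the wide encoding, $I$ and the $J_u$ have at most $t$ generators each. When $I=J$, the bound follows from~\ref{prop necklace} and parts (1) and (4) of~\ref{point betti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lower}]
Suppose that such an algorithm exists. Given a formula with a large number $\nu$ of variables, let $t$ be the least integer with $t\varphi(t)\geq\nu$. Then $t\geq\sqrt\nu$ and
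\[t\varphi(t)\leq2(t-1)\,\varphi(2(t-1))\leq4(t-1)\,\varphi(t-1)<4\nu.\]
In particular $t\leq4\nu/\varphi_0$. Divide the variables into $t$ blocks of at most $\varphi(t)$ variables, and repeat clauses so that $c=2^t$. Let $\Gamma$ be the $1$-skeleton of the necklace of the wide encoding. It has the same $H_0$ as the necklace.

For this input $N\geq2^t$, so $\ell\geq t$ and $r\leq 2^{\varphi(t)}t\leq2^{\varphi(\ell)}\ell$. The algorithm thus applies to $\Gamma$. If the formula is unsatisfiable, then~\ref{lem sat} gives $N\leq2^{4t}$. In that case $\varphi(\ell)\leq4\varphi(t)$, and the algorithm stops within
\[O\big(2^{16\varepsilon t\varphi(t)}\big)=O\big(2^{64\varepsilon\nu}\big)\]
steps. Run it for that long. If it has not stopped, the formula is satisfiable. If it has, we know $\mathcal K(H_0(\Gamma))$, and~\ref{prop necklace} gives
\[\mathcal K(\kk J)=\mathcal K(H_0(\Gamma))-c+\sum_u\mathcal K(\kk J_u).\]
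The polynomials $\mathcal K(\kk J_u)$ and $\mathcal K(\kk I)$ can be computed in time $2^{O(t)}$ from~\ref{point betti}.(4). Since $\mathcal K$ determines the Hilbert series, $I=J$ if and only if $\mathcal K(\kk I)=\mathcal K(\kk J)$.

We have decided satisfiability in time $2^{O(\varepsilon\nu+\nu/\varphi_0)}$, with an absolute constant in the exponent. For small $\varepsilon$ and large $\varphi_0$ this contradicts ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm single}]
By~\ref{prop necklace} and~\ref{lem sat}, the necklace $F$ of a formula has $H_1(F)=0$ exactly when the formula is unsatisfiable. We take $c=O(\nu^3)$.

(1) Use the wide encoding with one variable in each block. Then $r=2\nu$ and the necklace is built in polynomial time, which proves hardness. For membership in coNP, note that if $H_1(F)\neq0$, then it is non-zero at a maximum of entry grades. Such a grade can be checked by linear algebra over the prime field of $\kk$. An algorithm for minimal presentations as in the statement would stop in polynomial time whenever $H_1(F)=0$. Running it for that long would decide the problem.

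(2) Use the narrow encoding with $t=\lfloor r/2\rfloor$ blocks of nearly equal size, adding an unused parameter if $r$ is odd. Then $q\leq2^{1+\nu/t}$, and for fixed $r$ we have $s=O(\nu^32^{2\nu/t})$. Since $r\leq3t$, an algorithm with running time $O(s^{\varepsilon r})$ would decide satisfiability in time $2^{O(\nu/t)}+2^{6\varepsilon\nu}$, up to a factor polynomial in $\nu$. This contradicts ETH when $\varepsilon$ is small and $r$ is large.

(3) Let $\Gamma$ be the $1$-skeleton of the necklace $F$ used in (1). The module $H_1(\Gamma)$ consists of the $1$-cycles of $F$. If the formula is unsatisfiable, it is generated by the boundaries of the triangles, so it has at most $s$ minimal generators. The supposed algorithm then stops within a time polynomial in $\nu$. Run it for that long. If it has not stopped, the formula is satisfiable. Otherwise we use that $H_1(F)$ is a quotient of $H_1(\Gamma)$. It is non-zero if and only if it is non-zero at one of the listed grades, that is, if and only if one of them lies in $J\setminus I$. This can be checked in polynomial time.
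\end{proof}

Two questions remain. We do not know whether the logarithmic factors in Theorem~\ref{thm upper}.(2) can be removed for every $r$, as they can for $r=2$ by~\cite{DLM}. Also, over $\mathbb Q$ we have counted only arithmetic operations, and we have not bounded the lengths of the coefficients that occur.

\end{document}
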